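# A short proof of the existence of minimizers for the SDRI model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kholmatov and Piovano proved that their model for stress-driven rearrangement instabilities (SDRI) has volume-constrained minimizers in every dimension, with mismatch strain and in all wetting and dewetting regimes. We give a short proof under the same hypotheses. It rests on a parity count along lines and on an identity that interpolates between total wetting and total dewetting. We also show that a supplementary assertion of theirs, the exactness of the linear volume penalization, is false, and we prove a substitute.

## 1. Statement and context

Let $n\ge2$ and write $\mathcal H=\mathcal H^{n-1}$. The data are as follows.

- **(H0)** $\Omega,S\subset\mathbb R^n$ are disjoint, nonempty, bounded Lipschitz open sets. The substrate $S$ has finitely many components $S_1,\dots,S_N$. The contact surface $\Sigma=\partial\Omega\cap\partial S$ is a Lipschitz $(n-1)$-manifold, possibly with boundary.
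- **(H1)** $\varphi\in C(\overline\Omega\times\mathbb R^n)$, each $\varphi(x,\cdot)$ is a norm, and $b_1|\nu|\le\varphi(x,\nu)\le b_2|\nu|$ with $b_1>0$.
- **(H2)** $\beta\in L^\infty(\Sigma)$ and $|\beta(x)|\le\varphi(x,\nu_\Sigma(x))$ for $\mathcal H$-a.e. $x\in\Sigma$.
- **(H3)** The tensor field $\mathbb C\in L^\infty(\Omega\cup S)$ is uniformly positive definite on symmetric matrices. The mismatch strain is $M_0=e(u_0)\chi_\Omega$, where $u_0\in H^1(\mathbb R^n;\mathbb R^n)$ and $e(\cdot)$ is the approximate symmetric gradient.

Put $D=\operatorname{Int}(\Omega\cup S\cup\Sigma)$. The class $\mathcal C$ consists of the pairs $(A,u)$ such that $A\subset\Omega$ has finite perimeter, $u\in GSBD(D)\cap H^1_{\rm loc}(S;\mathbb R^n)$, and $e(u)\in L^2(D)$. The energy is $\mathcal F=\mathcal W+\mathcal S$, where

$$\mathcal W(A,u)=\int_{A\cup S}\mathbb C\,(e(u)-M_0):(e(u)-M_0)\,dx,$$

$$\begin{aligned}\mathcal S(A,u)={}&\int_{\Omega\cap\partial^*A}\varphi(x,\nu)\,d\mathcal H+2\int_{A^{(1)}\cap J_u}\varphi(x,\nu)\,d\mathcal H\\&+\int_{(\Sigma\cap\partial^*A)\setminus J_u}\beta\,d\mathcal H+\int_{\Sigma\cap\partial^*A\cap J_u}\varphi(x,\nu)\,d\mathcal H .\end{aligned}$$

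Here $\partial^*A$ is the reduced boundary, $A^{(t)}$ is the set of points of density $t$, $J_u$ is the jump set, and $\nu$ is a unit normal to the surface of integration.

**Theorem 1.** *Assume (H0)–(H3).*

*(a) For every $V\in(0,|\Omega|]$, the energy $\mathcal F$ attains its minimum on $\{(A,u)\in\mathcal C:|A|=V\}$.*

*(b) If $(A_k,u_k)\in\mathcal C$ and $\sup_k\mathcal F(A_k,u_k)<\infty$, then there is $(A,u)\in\mathcal C$ such that, along a subsequence, $A_k\to A$ in $L^1$ and*

$$\mathcal F(A,u)\le\liminf_k\mathcal F(A_k,u_k).\tag{1}$$

*(c) Inequality (1) holds whenever $(A_k,u_k),(A,u)\in\mathcal C$, $A_k\to A$ in $L^1$, and $u_k\to u$ a.e.*

Part (a) is the main theorem of Kholmatov and Piovano [KP3, Theorem 1.1]. Parts (b) and (c) give their compactness and semicontinuity results, Theorems 2.6 and 2.5. Numbering refers to the arXiv version.

### Previous results

The model was introduced in [KP1], and (a) was proved for $n=2$ in [KP2]. Crismale and Friedrich [CF], building on Braides, Chambolle and Solci [BCS], proved existence in every dimension for total wetting ($\beta=-\varphi$), with Dirichlet data and $\varphi$ independent of $x$.

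The only proof of the general theorem known to me is that of [KP3, Sections 3–5 and Appendix A.1]. It obtains semicontinuity by opening cracks into voids, blowing up, and invoking a semicontinuity theorem with boundary terms.

The main obstacle is compactness. Different parts of the body need different rigid motions to make the displacements converge, and subtracting these motions creates new cracks. To pay for them, [KP3] covers the interfaces by Vitali families of cubes, cuts three kinds of holes out of $A_k$, and diagonalizes. The volume constraint is then recovered by penalization.

### What is new

Two observations remove all these constructions.

1. **The sets $A_k$ need not be modified.** Subtracting one rigid motion on all of $D$ does not change the surface energy measures. Their weak-* limit therefore dominates the interface detected by each choice of rigid motions. A measure that dominates several measures also dominates their maximum, so it pays for all the interfaces at once.
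2. **The contact surface needs no separate analysis.** Up to a constant, $\mathcal S$ is a pointwise convex combination of the "perimeter plus twice the cracks" measures of $A$ and of $A\cup S$. This is identity (5), which accounts for both adhesion and delamination.

Only one geometric lemma remains, and we prove it by a parity count. Besides textbook facts and the slicing theory of $GSBD$, we use only the Chambolle–Crismale compactness theorem. That theorem is also an input of [KP3], and it involves no voids, weights or adhesion.

Several ideas come from earlier work.

- Lemma 2 is a localized form of the slicing lower bound of [BCS, CF]. Adding a small multiple of the strain energy on each line follows [BCD, CC1].
- The limit displacement in Section 5 is the one chosen in [KP3].
- Comparing the limit directly with the original sequence appears, for fracture energies, in [CC2].
- Writing a capillarity energy as a positive combination of perimeters is classical when the coefficient is constant and there are no cracks [M, Chapter 19].

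**Scope.** The detailed statement [KP3, Theorem 2.4] adds to (a) that, for large $\lambda$, the constrained minimizers are exactly the minimizers of $\mathcal F+\lambda\,||A|-V|$. This addition is false under (H0)–(H3). Section 6 gives counterexamples and a corrected statement, and the proof of Theorem 1 does not depend on that section. The separate regularity theorem of [KP3] and its variants of the model are not treated here.

## 2. Standard tools

By invariance of domain, $\partial\Omega$, $\partial S$ and $\Sigma$ coincide near each interior point of the manifold $\Sigma$, with $\Omega$ and $S$ on opposite sides. Hence $\mathcal H(\Sigma\setminus D)=0$.

From now on, perimeters, reduced boundaries and density sets are taken in $D$. Weak-* convergence is tested against $C_c(D)$. A *rigid motion* is an affine map $a$ with $e(a)=0$.

For notational convenience, extend $\varphi$ to $\mathbb R^n\times\mathbb R^n$ so that (H1) still holds. This is possible by the Tietze–Dugundji theorem, since the norms satisfying the bounds in (H1) form a convex set.

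For $\xi\in\mathbb S^{n-1}$, "a.e. line" means $\ell=y+\mathbb R\xi$ for a.e. $y\in\xi^\perp$. We write $v^\ell$ for the restriction of $v\cdot\xi$ to $\ell\cap D$.

**(T1) Slicing sets** [AFP, Theorems 3.61 and 3.108]. Let $E$ have finite perimeter. Then $\mathcal H$-a.e. point of $D$ lies in $E^{(0)}\cup E^{(1)}\cup\partial^*E$. For every $\xi$ and a.e. line $\ell$, the set $\ell\cap\partial^*E$ is finite. It cuts each component of $\ell\cap D$ into open intervals lying alternately in $E^{(1)}$ and $E^{(0)}$.

We also use the area formula. For a countably rectifiable set $K$ and a Borel function $g\ge0$,

$$\int_K g\,|\nu\cdot\xi|\,d\mathcal H=\int_{\xi^\perp}\sum_{x\in\ell\cap K}g(x)\,dy.\tag{2}$$

**(T2) Slicing displacements** [D]. A measurable map $v:D\to\mathbb R^n$ belongs to the vector space $GSBD(D)$ if there is a finite measure $\rho$ with the following property. For every $\xi$, we have $v^\ell\in SBV_{\rm loc}$ on a.e. line, and

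$$\int_{\xi^\perp}\Big(\int_{\ell\cap B}|(v^\ell)'|+\sum_{B\cap J_{v^\ell}}\min\{|[v^\ell]|,1\}\Big)dy\le\rho(B)\qquad\text{for all Borel }B\subset D.$$

By [D, Theorems 6.2, 8.1 and 9.1], $J_v$ is countably rectifiable, and for a.e. $\xi$ and a.e. line,

$$(v^\ell)'=e(v)\xi\cdot\xi,\qquad J_{v^\ell}=\ell\cap J_v .$$

If $E$ has finite perimeter, then $v\chi_E\in GSBD(D)$. Indeed, by (T1) and (2), the measure $\rho+\mathcal H\llcorner\partial^*E$ works in the definition.

Since $e(v)$ and $J_v$ are defined by approximate limits, they are *local*: if $v=w$ a.e. in $E$, then $e(v)=e(w)$ a.e. in $E$ and $J_v\cap E^{(1)}=J_w\cap E^{(1)}$. Sobolev functions have $\mathcal H$-null jump sets.

**(T3) Compactness** [CC1, Theorem 1.1]. Let $v_k\in GSBD(D)$ with $\|e(v_k)\|_{L^2}+\mathcal H(J_{v_k})$ bounded. Then there are a subsequence, a set $G\subset D$ of finite perimeter, and $v\in GSBD(D)$ such that

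$$v_k\to v\ \text{ a.e. in }G,\qquad |v_k|\to\infty\ \text{ and }\ v=0\ \text{ a.e. in }D\setminus G,\tag{3}$$

and $e(v_k)\rightharpoonup e(v)$ in $L^2(G)$.

**(T4) Suprema of measures.** If a measure $\mu$ satisfies $\mu\ge f_j\mathcal H$ for countably many Borel functions $f_j\ge0$, then $\mu\ge(\sup_jf_j)\mathcal H$. For finitely many functions, partition $D$ according to which one is largest. The general case follows by monotone convergence.

## 3. Cracks count twice

For a set $E$ of finite perimeter and a countably rectifiable Borel set $K\subset D$, define

$$m_{E,K}=\chi_{\partial^*E}+2\chi_{E^{(1)}\cap K},\qquad \mu[E,K]=m_{E,K}\,\varphi(x,\nu)\,\mathcal H,$$

where $\nu$ is a unit normal to $\partial^*E\cup K$.

**Lemma 2.** *Let $E_k,E,G\subset D$ have finite perimeter, with $E_k\to E$ in $L^1$. Let $v_k,v\in GSBD(D)$ satisfy (3), with $e(v_k)$ bounded in $L^2$. If the measures $\mu[E_k,J_{v_k}]$ are finite and converge weakly-\* to $\mu$, then*

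$$\mu\ge\mu[E,\,J_v\cup\partial^*G].$$

*Proof.* Write $K=J_v\cup\partial^*G$, $m=m_{E,K}$ and $m_k=m_{E_k,J_{v_k}}$.

*Choice of lines.* The integral $\int_{\mathbb S^{n-1}}(1+|z\cdot\xi|)^{-1}d\xi$ depends only on $|z|$ and tends to $0$ as $|z|\to\infty$. Hence $(1+|v_k\cdot\xi|)^{-1}\to0$ in $L^1((D\setminus G)\times\mathbb S^{n-1})$. Pass to a subsequence along which this convergence and $\chi_{E_k}\to\chi_E$ both hold a.e.

By Fubini's theorem, for a.e. $\xi$ and a.e. line $\ell$, the conclusions of (T1) and (T2) hold for all our sets and functions, and:

- $\chi_{E_k^{(1)}}\to\chi_{E^{(1)}}$ a.e. on $\ell\cap D$;
- $v_k^\ell\to v^\ell$ a.e. on $\ell\cap G^{(1)}$;
- $|v_k^\ell|\to\infty$ and $v^\ell=0$ a.e. on $\ell\cap G^{(0)}$.

Fix such $\xi$ and $\ell$, and put $Q_k=\int_{\ell\cap D}|e(v_k)|^2$.

*Claim.* Let $I\subset\ell\cap D$ be an open interval and let $x\in I$. Along any subsequence on which $Q_k$ is bounded, $\sum_{z\in I}m_k(z)\ge m(x)$ for all large $k$.

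If $m(x)=1$, then $I$ contains intervals of both $E^{(1)}$ and $E^{(0)}$. For large $k$, it therefore meets both $E_k^{(1)}$ and its complement. By (T1), it meets $\partial^*E_k$.

If $m(x)=2$, then $x\in K$ and a neighbourhood of $x$ in $\ell$ lies in $E^{(1)}$. Choose $a<x<b$ in $I$ such that $a,b\in E_k^{(1)}$ for all large $k$. Then $(a,b)$ contains an even number of points of $\partial^*E_k$. So $\sum_{(a,b)}m_k$ is even or infinite, and it suffices to show that it is nonzero for large $k$.

Suppose it is zero for infinitely many $k$. For these $k$ we have $(a,b)\subset E_k^{(1)}\setminus J_{v_k}$, so (T2) gives

$$|v_k^\ell(s)-v_k^\ell(t)|\le Q_k^{1/2}|s-t|^{1/2}\qquad\text{for a.e. }s,t\in(a,b).$$

These functions cannot converge on one subinterval and diverge on another. Hence either $(a,b)\subset G^{(1)}$ and $v^\ell$ is Hölder continuous there, or $(a,b)\subset G^{(0)}$ and $v^\ell=0$ there. In both cases $x\notin\partial^*G\cup J_v=K$. This contradiction proves the claim.

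*Integration.* For $0\le g\in C_c(D)$ and $\varepsilon>0$, the claim gives

$$\sum_{\ell\cap D}g\,m\le\liminf_k\Big(\sum_{\ell\cap D}g\,m_k+\varepsilon Q_k\Big).$$

Indeed, if the right side is finite, then $Q_k$ is bounded along a subsequence attaining it. Apply the claim to disjoint intervals around any finite set of points of $\ell\cap D$, then shrink the intervals and use the continuity of $g$.

Integrate over the lines parallel to $\xi$, using Fatou's lemma and (2). Since $\int_{\xi^\perp}Q_k\,dy=\|e(v_k)\|_{L^2}^2$ is bounded, letting $\varepsilon\to0$ yields

$$\int g\,m\,|\nu\cdot\xi|\,d\mathcal H\le\liminf_k\int g\,m_k\,|\nu_k\cdot\xi|\,d\mathcal H,\tag{4}$$

where $\nu_k$ is normal to $\partial^*E_k\cup J_{v_k}$.

Let $\varphi^\circ(x,\cdot)$ be the dual norm of $\varphi(x,\cdot)$. In (4), take $g=\eta/\varphi^\circ(\cdot,\xi)$ with $0\le\eta\in C_c(D)$. Since $|\nu_k\cdot\xi|\le\varphi(x,\nu_k)\varphi^\circ(x,\xi)$, the right side is at most $\int\eta\,d\mu$. Thus

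$$\mu\ge m\,\frac{|\nu\cdot\xi|}{\varphi^\circ(x,\xi)}\,\mathcal H\qquad\text{for a.e. }\xi\in\mathbb S^{n-1}.$$

The supremum of the fraction over a countable dense set of such $\xi$ is $\varphi(x,\nu)$. Now apply (T4). ∎

## 4. Adhesion as a convex combination

For $(A,u)\in\mathcal C$ of finite energy, define the finite measures

$$\mu^+_{A,u}=\mu[A,J_u],\qquad \mu^-_{A,u}=\mu[A\cup S,J_u].$$

They correspond to total dewetting and total wetting, respectively.

**Lemma 3.** *Let $(A_k,u_k),(A,u)\in\mathcal C$ have finite energy. Suppose that, for both signs, $\mu^\pm_{A_k,u_k}$ converges weakly-\* to a measure $\mu^\pm\ge\mu^\pm_{A,u}$. Then $\mathcal S(A,u)\le\liminf_k\mathcal S(A_k,u_k)$.*

*Proof.* Let $\sigma=\varphi(x,\nu_\Sigma)\,\mathcal H\llcorner\Sigma$. For a Borel function $\theta:D\to[0,1]$, put

$$\mathcal S_\theta(A,u)=\int\theta\,d\mu^+_{A,u}+\int(1-\theta)\,d\mu^-_{A,u}-\int(1-\theta)\,d\sigma .$$

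We compute the contributions of $S$, $\Omega$ and $\Sigma$.

In $S$ both measures vanish, because $u\in H^1_{\rm loc}(S)$. In $\Omega$ they coincide, and they contribute the first two terms of $\mathcal S$.

At $\mathcal H$-a.e. point of $\Sigma$, the set $S$ has density $1/2$. The set $A$ has density $1/2$ if the point lies in $\partial^*A$, and density $0$ otherwise. So $A\cup S$ has density $1$ or $1/2$, respectively. The densities with respect to $\sigma$ are therefore:

| part of $\Sigma$ | $\mu^+_{A,u}$ | $\mu^-_{A,u}$ | $\mathcal S_\theta$ |
|---|---|---|---|
| $\Sigma\setminus\partial^*A$ | $0$ | $1$ | $0$ |
| $(\Sigma\cap\partial^*A)\setminus J_u$ | $1$ | $0$ | $2\theta-1$ |
| $\Sigma\cap\partial^*A\cap J_u$ | $1$ | $2$ | $1$ |

By (H2), there is a Borel function $\theta_*:D\to[0,1]$ with $\beta=(2\theta_*-1)\varphi(x,\nu_\Sigma)$ a.e. on $\Sigma$. The table shows that, for every configuration of finite energy,

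$$\mathcal S=\mathcal S_{\theta_*},\qquad |\mathcal S-\mathcal S_\theta|\le2\|\theta-\theta_*\|_{L^1(\sigma)}.\tag{5}$$

If $\theta$ is continuous, then $\theta$ and $1-\theta$ are increasing limits of nonnegative functions in $C_c(D)$. The hypothesis then gives $\mathcal S_\theta(A,u)\le\liminf_k\mathcal S_\theta(A_k,u_k)$. Approximate $\theta_*$ in $L^1(\sigma)$ by continuous functions $\theta:D\to[0,1]$ and use (5). ∎

## 5. Proof of Theorem 1

We first prove (b). Subsequences are not relabelled.

**Step 1: bounds.** Replace $u_k$ by $u_k\chi_{A_k\cup S}$. By locality, the energy does not change. Up to an $\mathcal H$-null set, we now have

$$J_{u_k}\subset\Sigma\cup\partial^*A_k\cup(A_k^{(1)}\cap J_{u_k}).$$

The adhesion term is at least $-b_2\mathcal H(\Sigma)$, and all other terms of $\mathcal F$ are nonnegative. Hence $\mathcal H(\partial^*A_k)$, $\mathcal H(J_{u_k})$ and $\|e(u_k)\|_{L^2(D)}$ are bounded. Along a subsequence,

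$$A_k\to A\ \text{ in }L^1,\qquad \mu^\pm_{A_k,u_k}\overset{*}{\rightharpoonup}\mu^\pm,$$

where $A\subset\Omega$ has finite perimeter and $\mu^\pm$ are finite measures.

**Step 2: the limit displacement.** For each $i$, fix a ball $B_i\Subset S_i$. Let $a_k^i$ be the $L^2(B_i)$-projection of $u_k$ onto the rigid motions. By the classical Korn–Poincaré inequality, $u_k-a_k^i$ is bounded in $H^1(\omega)$ for every connected Lipschitz open set $\omega$ with $B_i\subset\omega\Subset S_i$. So a subsequence converges a.e. in $S_i$ to a function in $H^1_{\rm loc}(S_i)$.

Apply (T3) on all of $D$ to $u_k-a_k^i$, successively for $i=1,\dots,N$. This gives sets $G_i$ and functions $v^i$ satisfying (3). Moreover $S_i\subset G_i$ up to a null set, and $v^i\in H^1_{\rm loc}(S_i)$.

Suppose $|G_i\cap G_j|>0$. Then the rigid motions $a_k^j-a_k^i$ converge on a set of positive measure. Being affine, they converge everywhere. Hence $G_i=G_j$ up to a null set, and $v^i-v^j$ is a rigid motion on this set.

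Discard repetitions and renumber. We are left with disjoint sets $G_1,\dots,G_p$. Each component of $S$ lies in one of them, and the corresponding $v^i$ is $H^1_{\rm loc}$ on that component. Put

$$G=\bigcup_{i=1}^pG_i,\qquad u=\sum_{i=1}^pv^i\chi_{G_i}+u_0\chi_{D\setminus G}.$$

By (T2), $(A,u)\in\mathcal C$. Outside $\bigcup_i\partial^*G_i$, $\mathcal H$-a.e. point has density one for one of the sets $G_1,\dots,G_p,D\setminus G$. Locality therefore gives, up to an $\mathcal H$-null set,

$$J_u\subset\bigcup_{i=1}^p\big(J_{v^i}\cup\partial^*G_i\big).\tag{6}$$

**Step 3: surface energy.** Since $J_{u_k-a_k^i}=J_{u_k}$, Lemma 2 applies to $E_k=A_k$ and $v_k=u_k-a_k^i$ with the *same* limit measure $\mu^+$ for every $i$. Thus

$$\mu^+\ge\mu[A,\,J_{v^i}\cup\partial^*G_i]\qquad(i=1,\dots,p).$$

By (T4) and (6), $\mu^+\ge\mu[A,J_u]$. In particular, $(A,u)$ has finite energy. The same argument with $E_k=A_k\cup S$ gives $\mu^-\ge\mu[A\cup S,J_u]$. Lemma 3 now yields

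$$\mathcal S(A,u)\le\liminf_k\mathcal S(A_k,u_k).$$

**Step 4: elastic energy.** Since $e(u_k-a_k^i)=e(u_k)$, (T3) gives $e(u_k)\rightharpoonup e(u)$ in $L^2(G)$. The bounded functions $\chi_{A_k\cup S}$ converge in measure to $\chi_{A\cup S}$. Hence

$$\chi_{A_k\cup S}\,(e(u_k)-M_0)\rightharpoonup\chi_{A\cup S}\,(e(u)-M_0)\qquad\text{in }L^2(G).$$

The nonnegative quadratic form $X\mapsto\int_G\mathbb CX:X$ is weakly lower semicontinuous. Almost all of $D\setminus G$ lies in $\Omega$, so $e(u)=M_0$ a.e. there. Therefore $\mathcal W(A,u)\le\liminf_k\mathcal W(A_k,u_k)$. This proves (b).

**Proof of (a).** The energy is bounded below by $-b_2\mathcal H(\Sigma)$. For a suitable $t$, the pair $(\Omega\cap\{x_1<t\},0)$ has volume $V$ and finite energy. Apply (b) to a minimizing sequence with $|A_k|=V$. The limit has $|A|=V$, because $A_k\to A$ in $L^1$. By (1), it is a minimizer.

**Proof of (c).** We may assume that the lower limit in (1) is a finite limit and that $\chi_{A_k}\to\chi_A$ a.e. After Step 1, the displacements converge a.e. to $u\chi_{A\cup S}$, and $\mathcal F(A,u\chi_{A\cup S})=\mathcal F(A,u)$. In place of Step 2, apply (T3) to $u_k$ itself. Steps 3 and 4 then apply with $p=1$, $a_k^1=0$ and $G_1=D$. ∎

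## 6. Penalizing the volume constraint

For $\lambda,q>0$, put

$$\mathcal F_{\lambda,q}(A,u)=\mathcal F(A,u)+\lambda\,\big||A|-V\big|^q .$$

Let $M$ be the minimum in Theorem 1(a). Theorem 2.4 and Proposition A.1 of [KP3] assert that the constrained minimizers minimize $\mathcal F_{\lambda,1}$ for large $\lambda$.

The proof there takes sets with $|A_h|<V$ and $|A_h|\to V$, and deforms them by a fixed map that adds a definite amount of volume. It then uses that the deformed sets still have volume less than $V$. This fails for large $h$.

The assertion itself is false, as the following examples show. In both, $u_0=0$ and $\mathbb C$ is the identity, and all hypotheses of [KP3] hold.

**Example 4 (any dimension, isotropic tension).** Take

$$\Omega=(0,1)^n,\quad S=(-1,2)^n\setminus[0,1]^n,\quad\varphi(x,\nu)=|\nu|,\quad\beta=1,\quad V=1.$$

Then $M=2n$. Cut off a corner by setting $A_t=\{x\in\Omega:x_1+\dots+x_n>t\}$ for $0<t<1$. Then

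$$\mathcal F_{\lambda,1}(A_t,0)=2n-(n-\sqrt n)\frac{t^{n-1}}{(n-1)!}+\lambda\frac{t^n}{n!}.$$

For every $\lambda$, this is less than $M$ when $t$ is small.

The failure is not confined to $V=|\Omega|$.

**Example 5 ($n=2$, $V=|\Omega|/2$, any $q>1/2$).** Fix $\gamma$ with $1/2<\gamma<\min\{q,1\}$, and put $\alpha=2-1/\gamma\in(0,1)$. Define an increasing function $f:[-1,1]\to[1,3]$ by

$$f(t)=2+t^\alpha\quad(t\ge0),\qquad f(t)=2-|t|^\gamma\quad(t\le0).$$

Take $\Omega=(0,1)\times(-1,1)$, $S=(0,1)\times(1,2)$, and

$$\varphi(x,\nu)=2|\nu_1|+f(x_2)|\nu_2|,\qquad\beta=3,\qquad V=1.$$

We claim that $M\ge2$. Let $(A,u)\in\mathcal C$ with $|A|=1$. Let $1+h(s)$ be the length of the vertical section of $A$ at $x_1=s$, and put $\tau=\|h\|_\infty\le1$. Since $\int_0^1h=0$,

$$\tau\le|Dh|((0,1))\le\int_{\Omega\cap\partial^*A}|\nu_1|\,d\mathcal H .$$

Since $\beta=\varphi(x,\nu_\Sigma)$, it follows that

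$$\mathcal F(A,u)\ge2\tau+\int_{D\cap\partial^*A}f(x_2)|\nu_2|\,d\mathcal H.$$

This settles the case $\tau=1$. If $\tau<1$, almost every vertical section has positive length. Its top endpoint lies in $D\cap\partial^*A$, at height at least $h(s)$. By (2),

$$\mathcal F(A,u)\ge2\tau+\int_0^1f(h(s))\,ds .$$

This settles the case $\tau=0$. For $0<\tau<1$, put $L=\tau^{\alpha-1}=\tau^{1-1/\gamma}$. Then

$$f(t)\ge2+Lt-\tau\qquad\text{for }|t|\le\tau.$$

Indeed, $t^\alpha\ge Lt$ on $[0,\tau]$. For $t<0$, we have $|t|^\gamma\le\tau$ if $|t|\le\tau^{1/\gamma}$, and $|t|^\gamma\le L|t|$ otherwise. Integrating and using $\int_0^1h=0$ gives $\mathcal F(A,u)\ge2+\tau$. The claim follows.

On the other hand, for every $\lambda$, the set $A_t=(0,1)\times(-1,-t)$ satisfies

$$\mathcal F_{\lambda,q}(A_t,0)=2-t^\gamma+\lambda t^q<2\qquad\text{for small }t>0 .$$

So no constrained minimizer minimizes $\mathcal F_{\lambda,q}$.

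The following statement replaces the false one. The exponent $(n-1)/n$ is familiar from isoperimetric problems with rough densities [CP, PS]. Example 5 shows that it cannot be increased when $n=2$.

**Proposition 6.** *Assume (H0)–(H3), and let $V\in(0,|\Omega|]$.*

*(i) Every $\mathcal F_{\lambda,q}$ has a minimizer in $\mathcal C$, and $\min\mathcal F_{\lambda,q}\to M$ as $\lambda\to\infty$.*

*(ii) If $V<|\Omega|$ and $q=(n-1)/n$, then for all large $\lambda$ the minimizers of $\mathcal F_{\lambda,q}$ are exactly the constrained minimizers of $\mathcal F$.*

*Proof.* (i) Existence follows from Theorem 1(b), since the penalty is nonnegative and $L^1$-continuous. Clearly $\min\mathcal F_{\lambda,q}\le M$. Let $(A_k,u_k)$ minimize $\mathcal F_{\lambda_k,q}$, with $\lambda_k\to\infty$. Since $\mathcal F$ is bounded below, $|A_k|\to V$. Theorem 1(b), applied to a subsequence attaining the lower limit, gives $M\le\liminf_k\mathcal F(A_k,u_k)$.

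(ii) Let $(A,u)$ have finite energy and suppose $\delta=||A|-V|>0$. Put $T=A$ if $|A|>V$, and $T=\Omega\setminus A$ otherwise. Then $|T|\ge c+\delta$, where $c=\min\{V,|\Omega|-V\}>0$.

Fix $R$ with $\Omega\subset B_R(0)$, and put $r=2R(\delta/c)^{1/n}$. Some ball of radius $r$ meets $T$ in volume at least $\delta$. If $r>R$, take $B_r(0)$. If $r\le R$, the average of $|T\cap B_r(x)|$ over $x\in B_{2R}(0)$ is $|T|\,(r/(2R))^n\ge\delta$. Shrink this ball to a ball $B$ with $|B\cap T|=\delta$.

Let $A'=A\,\triangle\,(B\cap T)$. Let $u'=u_0$ in $B\cap\Omega$ and $u'=u$ elsewhere. Then $(A',u')\in\mathcal C$, $|A'|=V$, and the elastic energy does not increase.

The surface energy of $(A',u')$ vanishes in $B\cap\Omega$ and agrees with that of $(A,u)$ outside $\overline B$. On $(\Omega\cap\partial B)\cup(\Sigma\cap\overline B)$, its density increases by at most $2b_2$. This set has $\mathcal H$-measure at most $Cr^{n-1}$, because $\partial\Omega$ is compact and Lipschitz. Hence

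$$M\le\mathcal F(A',u')\le\mathcal F(A,u)+\Lambda\,\delta^{(n-1)/n},$$

where $\Lambda$ depends only on $\Omega$, $V$ and $b_2$. For $\lambda>\Lambda$, every configuration with $|A|\ne V$ therefore has $\mathcal F_{\lambda,q}(A,u)>M$. ∎
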